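\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\tilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\down}[1]{\lfloor #1\rfloor_e}
\newcommand{\up}[1]{\lceil #1\rceil_e}

\title{A Short Proof of Bernstein's Theorem on\\ Partially Dynamic Shortest Paths in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining $(1+\eps)$-approximate distances from a fixed source in an undirected graph with weights in $[1,W]$, under edge deletions and weight increases. Bernstein [ICALP 2017] solved it deterministically in total time $\ot(n^2\log W)$ for constant $\eps$. His algorithm runs a weight-sensitive, monotone Even--Shiloach tree on an auxiliary graph that itself undergoes insertions.

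We prove the same theorem, with the same logarithmic factors and the same dependence on $\eps$, using neither the auxiliary graph nor a shortest path tree. Our algorithm keeps lower bounds on the distances and has one rule: if no tight edge enters a cluster of vertices, raise its labels by one. The error caused by the clusters is bounded by covering a subset of the real line with intervals. The only result we quote is dynamic connectivity. The incremental case follows by the mirror image of the argument.
\end{abstract}

\section{Introduction}

A dynamic single source shortest paths (SSSP) algorithm receives a graph with a source $s$, followed by an online sequence of changes, and must be able to report the current distance from $s$ to any vertex. The problem is \emph{decremental} if the changes are edge deletions and weight increases, and \emph{incremental} if they are edge insertions and weight decreases. An answer is $(1+\eps)$-approximate if it lies between the true distance and $1+\eps$ times that distance. The aim is constant query time together with a small \emph{total update time}, summed over all changes.

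\paragraph{Related Work:}
Even and Shiloach \cite{ES81} maintain exact decremental distances in unweighted graphs in total time $O(mn)$. The first faster algorithms were approximate and randomized, and assumed an oblivious adversary \cite{BR11,HKN14}. Bernstein and Chechik \cite{BC16} obtained a deterministic $\ot(n^2)$ bound for unweighted undirected graphs by shortcutting the components formed by vertices of high degree. Bernstein \cite{Ber17} extended their bound to weighted graphs, and his theorem is our subject.

Chuzhoy and Khanna \cite{CK19} and Chuzhoy and Saranurak \cite{CS21} added expander techniques to this framework in order to report paths, in total time $n^{2+o(1)}\log W$. Deterministic almost-linear bounds are now known for undirected graphs \cite{BGS21} and, by interior point methods, for directed graphs \cite{CLMW26}. These algorithms are much more involved, and because of their $n^{o(1)}$ overhead they do not imply Bernstein's bound on dense graphs. For the incremental problem, $\ot(n^2\log W)$ is known even in directed graphs, with more logarithmic factors \cite{GVW20}. The simplest previous proof of the theorem that we know is the original one, together with two lemmas for whose proofs it refers to \cite{BC16}.

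\paragraph{Our Results:}
We give a short and complete proof of the following.

\begin{theorem}[Bernstein \cite{Ber17}]
\label{thm:main}
Consider an undirected graph with $n$ vertices, $m$ edges, weights in $[1,W]$ and a source $s$, and let $0<\eps\le 1$. Under edge deletions and weight increases, $(1+\eps)$-approximate distances from $s$ to all vertices can be maintained deterministically with query time $O(1)$ and total update time
\[
O\bigl(m\log^2(n)\log(nW)+n^2\log(n)\log(nW)\,\eps^{-2}\bigr).
\]
The same holds under edge insertions and weight decreases.
\end{theorem}

As in \cite{Ber17}, the bound leaves out the unavoidable $O(1)$ time for reading each update, and queries return distances rather than paths. The incremental statement is asserted there without proof; we prove it in Section~\ref{sec:inc}.

\paragraph{Preliminaries:}
Graphs are simple, $n\ge2$, and $m$ counts all edges that are ever present. We write $w(uv)$ for the current weight of an edge, with $w(uv)=\infty$ if it is absent, and $\dist(v)$ for the current distance from $s$ to $v$. Following \cite{Ber17}, we take the range $[1,W]$ as given and charge unit time for arithmetic on weights, including rounding and logarithms. It suffices to achieve the ratio $1+O(\eps)$ when $1/\eps$ is an integer and $\eps\le 1/40$. We use one outside result, on which the original proof also relies.

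\begin{theorem}[Holm, de Lichtenberg and Thorup \cite{HLT01}]
\label{thm:conn}
There is a deterministic data structure for an initially edgeless graph on $n$ vertices that inserts or deletes an edge in $O(\log^2 n)$ amortized time and tests whether two vertices are connected in $O(\log n)$ time.
\end{theorem}

\section{High Level Overview}

Standard scaling reduces the problem to integer distances up to $n/\eps$, where an additive error of $O(n)$ is acceptable. We keep two ideas from \cite{BC16,Ber17}. First, if a vertex has at least $k$ edges shorter than $k$, these edges are called heavy, and their components can be crossed essentially for free. Second, any other edge, of length $\ell$, needs attention only when the label of an endpoint passes a multiple of about $\eps\ell$. We change how these ideas are carried out and analyzed.

The original proof bounds the error from heavy edges by constructing a short path in the real graph. It greedily selects disjoint balls along a shortest path of a suitable subgraph and charges the heavy edges to them. We construct no path. We place each vertex on the real line at its distance from $s$, and observe that all heavy edges together occupy a set of measure at most $4n$. The covering argument behind this is the familiar one for the Hardy--Littlewood maximal inequality in one dimension.

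The original algorithm joins each heavy component to a new vertex. The resulting graph gains edges whenever a component splits or an edge becomes light. One must therefore count the insertions, show that they do not decrease distances, and make an approximate Even--Shiloach tree tolerate them, by the monotone technique of \cite{HKN13}. We give heavy edges length zero and let the labels be a \emph{feasible potential}, that is, a solution of the dual of the shortest path problem. A deletion, a weight increase and the passage of an edge from heavy to light then all have the same effect: a constraint becomes weaker, and the labels stay feasible. No edge is inserted, and no vertex needs a parent or a copy of a neighbor's label. Raising a feasible potential is the classical primal--dual method, and the fact that deletions preserve dual feasibility is also used by the interior point approach; see \cite{CLMW26}.

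\section{The Heavy Edges}
\label{sec:heavy}

This section and the next treat a single scale. Put $L=n/\eps$. We work with the complete graph on the vertex set $V$, with lengths $\ell(e)\in\{0,1,\dots,L\}$, where at most $m$ edges are ever shorter than $L$. Let $f(v)$ be the distance from $s$ to $v$ under $\ell$, so that $f(v)\le L$. The letter $k$ always denotes a power of two in $[1,2L]$.

\begin{definition}
The \emph{star} $S_k(v)$ is the set of edges at $v$ of length less than $k$. It is \emph{crowded} if $|S_k(v)|\ge k$. An edge is \emph{heavy} if it lies in some crowded star, and \emph{light} otherwise. The \emph{clusters} are the connected components of the graph on $V$ formed by the heavy edges. Let $\ell^*(e)=0$ for heavy $e$ and $\ell^*(e)=\ell(e)$ for light $e$, and let $f^*(v)$ be the distance from $s$ to $v$ under $\ell^*$.
\end{definition}

Edges of length $0$ are heavy, by the case $k=1$. A crowded star has $k<n<L$, so at most $m$ edges are ever heavy. When a length increases, stars can only shrink. Hence no edge becomes heavy, and $\ell^*$ does not decrease.

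\begin{lemma}
\label{lem:line}
For every vertex $v$ we have $f^*(v)\le f(v)\le f^*(v)+4n$.
\end{lemma}

\begin{proof}
The first inequality holds because $\ell^*\le\ell$. For the second, associate with each crowded star $S_k(u)$ the interval $[f(u)-k,f(u)+k]$. It contains $f(x)$ for every endpoint $x$ of an edge of the star. Its length $2k$ is therefore at most twice the number of vertices that $f$ maps into it. Let $U$ be the union of these intervals, and take a minimal subfamily with union $U$. If three intervals share a point, then one lies in the union of the other two. So each value $f(x)$ lies in at most two intervals of the subfamily, and $U$ has measure at most $4n$.

Now take a shortest path from $s$ to $v$ under $\ell^*$. As $xy$ runs over its edges, the segments between $f(x)$ and $f(y)$ cover $[0,f(v)]$. The segment of a heavy edge lies in $U$, and the segment of a light edge has length at most $\ell(xy)=\ell^*(xy)$. Thus $f(v)\le 4n+f^*(v)$.
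\end{proof}

\section{A Dual Version of the Even and Shiloach Algorithm}
\label{sec:labels}

Suppose that lengths only increase. Each vertex $v$ carries an integer label $d(v)$, initially $0$.

For a light edge $e$, let $k(e)$ be the least power of two greater than $\ell(e)$. Let $\down{x}$ denote $x$ rounded down to a multiple of $\lceil\eps k(e)\rceil$. Since $\ell(e)\ge1$, rounding changes an integer by at most $\lceil\eps k(e)\rceil-1\le 2\eps\ell(e)$.

\begin{definition}
An arc $(u,v)$ is \emph{tight} if the edge $e=uv$ is light and
\[
\down{d(v)}\ \ge\ \down{d(u)}+\down{\ell(e)}.
\]
\end{definition}

For a light edge $e=uv$ we have
\begin{equation}
\label{eq:tight}
d(v)\ge d(u)+\ell(e)\ \Longrightarrow\ (u,v)\text{ is tight}\ \Longrightarrow\ d(v)\ge d(u)+(1-4\eps)\ell(e).
\end{equation}
The first implication holds because $\down{d(u)}+\down{\ell(e)}$ is then a multiple of $\lceil\eps k(e)\rceil$ not exceeding $d(v)$. The second holds because the two roundings lose at most $4\eps\ell(e)$. In particular, labels strictly increase along a tight arc.

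At the start, and after every change of a length, the algorithm applies the following rule.

\begin{quote}
\textbf{Raise.} While there is a cluster that does not contain $s$ and is not entered by a tight arc, add $1$ to all labels in that cluster.
\end{quote}

\begin{lemma}
\label{lem:correct}
Labels never exceed $L$, so the loop terminates. When it does, $f(v)-8n\le d(v)\le f(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
We claim that at all times
\begin{equation}
\label{eq:feasible}
d(v)\le d(u)+\ell^*(uv)\qquad\text{for all } u\ne v.
\end{equation}
This holds initially, and a change of length preserves it because $\ell^*$ does not decrease. Raising a cluster endangers only the arcs $(u,v)$ that enter it. Such an arc is light and not tight, so by \eqref{eq:tight} and integrality it has $d(v)+1\le d(u)+\ell(uv)$ before the raise. This proves the claim. It follows that $d$ is constant on each cluster and, since $d(s)=0$, that $d\le f^*\le f\le L$.

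When the loop stops, we show $d(v)\ge(1-4\eps)f^*(v)$ by induction on $d(v)$. If the cluster of $v$ contains $s$, both sides are $0$. Otherwise a tight arc $(x,y)$ enters it. Then $d(x)<d(y)=d(v)$, so by \eqref{eq:tight} and induction
\[
d(v)\ge d(x)+(1-4\eps)\ell(xy)\ge(1-4\eps)\bigl(f^*(x)+\ell(xy)\bigr)\ge(1-4\eps)f^*(v).
\]
Finally, $4\eps f^*(v)\le4\eps L=4n$, and $f^*(v)\ge f(v)-4n$ by Lemma~\ref{lem:line}.
\end{proof}

\begin{lemma}
\label{lem:time}
The algorithm can be run in total time $O(m\log^2 n+n^2\eps^{-2}\log n)$, plus $O(1)$ per change of a length.
\end{lemma}

\begin{proof}
\emph{Stars.} Keep each star as a linked list, and for each edge count the crowded stars that contain it. An edge leaves a given star at most once, and a star ceases to be crowded at most once. So the set of heavy edges is maintained in time $O(n^2\log L)$, plus $O(1)$ per change.

\emph{Clusters.} Keep the heavy edges in the structure of Theorem~\ref{thm:conn}, and keep a vertex list for each cluster. When an edge $uv$ becomes light, delete it and test whether $u$ and $v$ are still connected. If not, split the list by testing each of its vertices against $u$. There are fewer than $n$ splits, so the total time is $O(m\log^2n+n^2\log n)$.

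\emph{Tight arcs.} Mark the tight arcs. Each vertex stores the number of marked arcs into it, and each cluster stores the sum over its vertices, recomputed in $O(n)$ time at a split. No tight arc has both ends in one cluster. So the clusters that may be raised are those with sum zero, other than the cluster of $s$, and we keep them in a list. To \emph{test} an edge is to update its two marks, the counters and this list, which takes $O(1)$ time.

We test an edge at the start, when it becomes light, and when its length changes. In addition, after raising a cluster, we do the following for each of its vertices $v$ and each $k$:
\begin{quote}
if $\lceil\eps k\rceil$ divides $d(v)$ and $S_k(v)$ is not crowded, test all edges of $S_k(v)$.
\end{quote}
This keeps the marks correct. For a light edge $e$ at $v$, the value $\down{d(v)}$ changes only when $d(v)$ reaches a multiple of $\lceil\eps k(e)\rceil$. The star $S_{k(e)}(v)$ contains $e$, so it is not crowded, and it is scanned at that moment.

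A label is raised at most $L$ times. Hence $S_k(v)$ is scanned at most $L/(\eps k)$ times, and it has fewer than $\min(k,n)$ edges each time. All raises together cost
\[
O\Bigl(nL\log L+n\sum_k\frac{L}{\eps k}\min(k,n)\Bigr)=O\bigl(nL\log L+nL\,\eps^{-1}\log n\bigr).
\]
The lemma follows, since $L=n/\eps$ and $\log L=O(\eps^{-1}\log n)$.
\end{proof}

\section{The Decremental SSSP Algorithm}
\label{sec:dec}

We now derive the decremental part of Theorem~\ref{thm:main} by scaling. Round every weight up to a power of $1+\eps$, and discard in $O(1)$ time any update that leaves the rounded weight unchanged. This costs a factor $1+\eps$ in the approximation. From now on $w$ and $\dist$ refer to the rounded weights, so every finite distance is less than $2nW$.

The \emph{scales} are $D=1,2,4,\dots$, up to the first power of two that is at least $4nW$. For each scale, run the algorithm of Section~\ref{sec:labels} with the lengths
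\[
\ell_D(uv)=\min\bigl(L,\lfloor w(uv)/\delta_D\rfloor\bigr),\qquad\text{where }\delta_D=D/L=\eps D/n.
\]
Write $f_D$ and $d_D$ for its distances and labels. A simple path either uses an edge of length $L$, or consists of fewer than $n$ real edges, each of which loses less than $\delta_D$ in the rounding. Therefore
\begin{equation}
\label{eq:scale}
\min(D,\dist(v))-\eps D\ \le\ \delta_Df_D(v)\ \le\ \dist(v).
\end{equation}
By Lemma~\ref{lem:correct} it follows that
\[
\min(D,\dist(v))-9\eps D\ \le\ \delta_Dd_D(v)\ \le\ \dist(v).
\]

\paragraph{Queries:}
We store $x(v)=\max_D\delta_Dd_D(v)$. Labels only increase, so this takes $O(1)$ time per label change. If $v\ne s$ is reachable, the scale with $\dist(v)\le D<2\dist(v)$ gives
\[
(1-18\eps)\dist(v)\le x(v)\le\dist(v)<2nW.
\]
If $v$ is unreachable, the largest scale gives $x(v)\ge(1-9\eps)4nW\ge2nW$. A query thus returns $\infty$ if $x(v)\ge 2nW$, and $x(v)/(1-18\eps)$ otherwise. This takes $O(1)$ time and has ratio $1+O(\eps)$.

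\paragraph{Update Time:}
A deletion is passed to all $O(\log(nW))$ scales. A weight increase is divided into steps from some value $a$ to $(1+\eps)a$, and each edge makes $O(\eps^{-1}\log(2W))$ steps in total. A step can change $\ell_D$ only if $a<D\le(1+\eps)aL$, and we pass it only to these $O(\log L)$ scales. The number of changes passed to all scales together is thus
\[
O\bigl(m\,\eps^{-1}\log(L)\log(nW)\bigr)=O\bigl(n^2\eps^{-2}\log(n)\log(nW)\bigr).
\]
Summing Lemma~\ref{lem:time} over the scales gives the bound of Theorem~\ref{thm:main}. \qed

\section{The Incremental SSSP Algorithm}
\label{sec:inc}

Return to a single scale, and suppose that lengths only decrease. Now stars grow, clusters merge, and $f^*$ never increases. For a light edge $e=uv$, let $\up{x}$ denote $x$ rounded up to a multiple of $\lceil\eps k(e)\rceil$, and call $(u,v)$ \emph{violated} if $\up{d(v)}>\up{d(u)}+\up{\ell(e)}$. As in \eqref{eq:tight},
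\begin{equation}
\label{eq:violated}
d(v)>d(u)+(1+4\eps)\ell(e)\ \Longrightarrow\ (u,v)\text{ is violated}\ \Longrightarrow\ d(v)>d(u)+\ell(e).
\end{equation}
Labels start at $0$ on the cluster of $s$ and at $L$ elsewhere. Before merging two clusters, lower the one with the larger label in unit steps until the labels agree. At the start, and after the merges caused by each change, apply the following rule.
\begin{quote}
\textbf{Lower.} While a violated arc enters some cluster, subtract $1$ from all labels in that cluster.
\end{quote}

The labels stay constant on clusters and satisfy $d\ge f^*$. A merge preserves this inequality because the new $f^*$ is constant on the merged cluster. The rule preserves it because a violated arc $(u,v)$ has $d(v)-1\ge d(u)+\ell(uv)\ge f^*(v)$. So each label is lowered at most $L$ times, and $d(s)$ stays $0$. When the loop stops, no arc is violated. Summing $d(v)\le d(u)+(1+4\eps)\ell^*(uv)$ along a shortest path then gives $d\le(1+4\eps)f^*\le f^*+4n$. By Lemma~\ref{lem:line}, $|d(v)-f(v)|\le4n$.

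The implementation in Lemma~\ref{lem:time} applies with violated arcs marked and with the clusters of nonzero sum listed. An edge now enters each star at most once, each star becomes crowded at most once, and an edge loses its marks when it becomes heavy. Each of the fewer than $n$ merges takes $O(n)$ time apart from the lowering. The scanning rule is applied after every unit step and is unchanged, since $\up{d(v)}$ changes only when $d(v)$ falls onto a multiple of $\lceil\eps k(e)\rceil$. The time bound is therefore the same.

Use the scales of Section~\ref{sec:dec}, passing insertions and weight decreases to them just as we passed deletions and increases. By \eqref{eq:scale}, the values $y_D(v)=\delta_D(d_D(v)+5n)$ satisfy
\[
\min(D,\dist(v))\le y_D(v)\le\dist(v)+9\eps D.
\]
For $v\ne s$, we answer with the least $y_D(v)$ among the scales with $y_D(v)<D$, or with $\infty$ if there is no such scale. The values only decrease, so this answer is maintained in $O(1)$ time per label change. It is at least $\dist(v)$ by the left inequality. If $v$ is reachable, the scale with $2\dist(v)\le D<4\dist(v)$ has $y_D(v)\le(1+36\eps)\dist(v)<D$. This completes the proof of Theorem~\ref{thm:main}. \qed

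\section{Conclusions}

Bernstein's bound follows from an interval covering and one rule for raising a feasible potential. Apart from dynamic connectivity, the algorithm uses only arrays, lists and counters. Like the original, it does not report paths, because Lemma~\ref{lem:line} shows that a short path exists without finding one. It would be interesting to have an equally elementary algorithm that does.

\end{document}
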